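\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
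\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\cExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\eu}{\wedge^\bullet_{-1}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ssupp}{SS}
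\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Vertex coproducts and Drinfeld doubles\\ for Hall algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We make the K-theoretic Hall algebra of any smooth surface into a
  braided multiplicative vertex bialgebra, and find the commutation
  relation between its creation and annihilation functors, including
  modifications along curves. This relation categorifies the cross
  relation of the Drinfeld double. In K-theory, it gives geometric
  actions of the doubles for semistable sheaves of positive dimension
  on del Pezzo surfaces and, after localization, for semistable Higgs
  bundles on any smooth projective curve.
\end{abstract}

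\tableofcontents

\section{Introduction}

In \cite{Liu}, Liu equips the K-theoretic Hall algebra (KHA) of a
preprojective algebra with a multiplicative vertex coproduct. This KHA
models half of a quantum loop algebra, and a coproduct is what
Drinfeld's double construction needs to produce the whole. Coherent
sheaves on a smooth surface also have a KHA \cite{Zhao1,KV,PS}, which
acts on moduli of sheaves by creation operators $e(a)$ and
annihilation operators $f(b)$. Here no quantum group is known in
advance. Diaconescu, Porta and Sala \cite{DPS} single out its
construction as a central open problem, and point out that categorical
Hall algebras have neither a coproduct nor a double; see also
\cite{Gia}. So we ask: does the KHA of a surface have a coproduct, and
does it govern the commutation of $e(a)$ with $f(b)$?

Liu's construction passes to a quiver with potential by dimensional
reduction, which he identifies as the obstacle for surfaces. We work
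on the singular moduli stack itself. Let $\cA$ be the category of
properly supported sheaves of dimension $\le d$ on a smooth
quasi-projective surface, or of semistable ones with a given reduced
Hilbert polynomial. Its moduli stacks are related by the stack of
extensions,
\[ \fM_\alpha\times\fM_\beta\xleftarrow{q}\fE_{\alpha,\beta}\xrightarrow{p}\fM_{\alpha+\beta}, \]
and the Hall product is $\star=p_*q^!$.

\begin{theorem}[The coproduct]
  \leavevmode
  \begin{enumerate}
  \item (Theorem~\ref{thm:coproduct}) The functor $q_*p^!$ induces a
    coassociative, rational and skew symmetric vertex coproduct
    $\Y(z)$ on $K(\fM)$.
  \item (Theorem~\ref{thm:green}) This coproduct is multiplicative for
    $\star$, up to an explicit braiding.
  \end{enumerate}
\end{theorem}

Thus Green's theorem \cite{Green} has an analogue in homological
dimension two. It holds over $\mathbb{Z}$ and needs no torus action.
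The difficulty is that $q_*$ destroys coherence and $p^!$ destroys
boundedness. Gulliksen's finiteness theorem shows that both infinities
point in the same direction for the weight grading, so they can be
summed into one Laurent series.

For the double we need a class $\cX$ of complexes that can be modified
in both directions by objects of $\cA$, called a {\it Hecke pattern}
(Definition~\ref{def:pattern}). On any surface, torsion-free sheaves
are a Hecke pattern for torsion sheaves. A semistable category
$\cA_\tau$ has a canonical Hecke pattern under the condition $(*)$ of
\S\ref{sec:star}. This condition asks that the canonical class be
non-positive, and it is empty for zero-dimensional sheaves.

\begin{theorem}[Main theorems]
  Let $\cX$ be a Hecke pattern for $\cA$, with moduli stack $\fX$.
  \begin{enumerate}
  \item (Theorem~\ref{thm:categorical}) There is one integral kernel
    with two filtrations, whose graded pieces are the kernels of the
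    terms on the two sides of the cross relation
    \begin{equation}\label{eq:cross}
      \sum e(a_{(2)})\,\langle a_{(1)},h^+b_{(1)}\rangle\,f(b_{(2)})
      =\sum f(b_{(1)})\,\langle a_{(2)},h^-b_{(2)}\rangle\,e(a_{(1)}).
    \end{equation}
    Here $\Y a=\sum a_{(1)}\boxtimes a_{(2)}$, and $h^\pm$ are explicit
    series of tautological classes.
  \end{enumerate}
  Suppose further that $\cA=\cA_\tau$ and $(*)$ holds. Let $\sH$ be the
  KHA of properly supported complexes, and $\sH^\nil$ the KHA of those
  with nilpotent singular support.
  \begin{enumerate}[resume]
  \item (Theorem~\ref{thm:pairing}) The Euler characteristic is a Hopf
    pairing $\langle-,-\rangle$ between the vertex bialgebras $\sH$ and
    $\sH^\nil$.
  \item (Theorem~\ref{thm:double}) Their Drinfeld double acts on
    $K(\fX)$. In particular \eqref{eq:cross} holds for all $a\in\sH$
    and $b\in\sH^\nil$.
  \item (Corollary~\ref{cor:full}) We have $\sH^\nil=\sH$ for sheaves
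    of positive dimension on a del Pezzo surface. The same is true,
    after inverting all $1-\hbar^k$, on a symplectic surface whose form
    is scaled by a character $\hbar\ne1$.
  \end{enumerate}
\end{theorem}

The proof rests on one observation. A bicartesian square of complexes
is determined both by the two arrows into its last vertex and by the
two arrows out of its first. Each description gives a stratification
of the stack of squares, of the kind used to prove Green's theorem.
The two resulting formulas are the two sides of \eqref{eq:cross}. No
generators of the Hall algebra are needed.

Beyond quivers, doubles have so far been obtained for sheaves of
finite length, starting from modifications at a single point. On
surfaces this is due to Negu\c{t} \cite{Neg} in K-theory and to
Mellit--Minets--Schiffmann--Vasserot \cite{MMSV} in cohomology, and
Zhao \cite{Zhao2} categorified the length one commutator. On curves it
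is due to Jindal--Lim \cite{JL}. For Kleinian resolutions,
\cite{DPSSV} describes the cohomological Hall algebra by a Yangian
through the McKay correspondence. In cohomology, coproducts are known
for quivers with potential \cite{JKL} and symplectic surfaces
\cite{DHKSV}, and Mackey formulas for smooth stacks \cite{BH}.

Several of our tools are borrowed. Filtering local cohomology and
summing by weights is Halpern-Leistner's method of non-abelian
localization \cite{HL}. Adjoints of Hall functors give P\u{a}durariu's
coproducts on window subcategories \cite{Pad}. Nilpotent singular
support is from \cite{AG}, and for quivers it corresponds to the
loop-nilpotent KHA of \cite{JN}. Over finite fields, the link between
the cross relation and rotation of triangles underlies Cramer's
theorem \cite{Cra}.

The results have two limits. First, algebraic K-theory has no
K\"unneth formula, so all operations are maps between K-groups of
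products of stacks. ``The double acts'' means that its defining
relations hold in this form; we do not present it as an abstract
algebra. Second, on a K3 surface, for example, nilpotence of $b$ is a
real restriction. For other $b$, and for the category of all torsion
sheaves, the terms of \eqref{eq:cross} can be unbounded and we prove
only the categorical relation.

\subsection{Outline of the paper}

Section~\ref{sec:review} collects two filtrations and one finiteness
lemma for coherent sheaves on derived stacks. In \S\ref{sec:hecke} we
set up the correspondences, stratify the stack of squares, and deduce
the categorical cross relation. Section~\ref{sec:bialgebra} constructs
the vertex bialgebra. Section~\ref{sec:double} constructs the pairing
and proves the relations of the double in K-theory.

\section{Coherent sheaves on derived stacks}
\label{sec:review}

\subsection{Notation and review}

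\subsubsection{}

Stacks are derived, algebraic, quasi-separated and locally of finite
type over $\bC$, with affine stabilizers. Functors are derived. A torus
$\sT$, possibly trivial, acts everywhere, and complexes on stacks are
$\sT$-equivariant. A complex is {\it coherent} if it has bounded
coherent cohomology on every quasi-compact open. Set
\[ K(\fZ)\coloneqq\varprojlim_{\fU}K_0(D^b\Coh_\sT(\fU)), \]
where $\fU\subset\fZ$ ranges over quasi-compact opens. Statements about
formal series are understood on each such $\fU$.

We use ind-coherent sheaves \cite{GR,DG}. There is a pullback $f^!$ for
every morphism and a pushforward $f_*$ for every quasi-compact one.
They commute with colimits and satisfy base change and the projection
formula. On bounded below complexes $f_*$ is the usual pushforward. We
write $\omega$ for dualizing complexes.

A morphism is {\it quasi-smooth} if its tangent complex $\bT_f$ is
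perfect of amplitude $\le1$. Then $f^!=\Det(\bT_f^\vee)\otimes f^*$
preserves coherence, where $\Det\cV\coloneqq\det(\cV)[\rank\cV]$.

\subsubsection{}

On a product of moduli stacks, scaling one of the universal objects $C$
splits every complex into {\it $C$-weight} pieces,
$\cF=\bigoplus_i\cF_i$. Pushforward and pullback along maps compatible
with the scaling preserve weights. Call $\cF$ {\it tame} if, on each
quasi-compact open, the $\cF_i$ are coherent and vanish for $i\ll0$. It
then has a class $\sum_iz^i[\cF_i]$, a Laurent series in $z$.

Write $\eu(V)\coloneqq\sum_j(-1)^j\wedge^jV$. A series is {\it rational}
if, on each quasi-compact open, its product with $\eu(zV)$ is a Laurent
polynomial for some vector bundle $V$. Rational series in $z$ and in
$z^{-1}$ are compared after inverting all $\eu(zV)$.

\subsubsection{}

For a perfect complex $\cV$ and $k\ge0$, let
\[ \Sym_+^k\cV\coloneqq\Sym^k\cV,\qquad
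   \Sym_-^k\cV\coloneqq\Sym^k(\cV^\vee)\otimes\Det(\cV^\vee). \]
Summed over $k$, their classes are the two expansions of $1/\eu(\cV)$.
Both sums are multiplicative in exact triangles.

A {\it filtration} of $\cF$ is a sequence $0\to\cF^0\to\cF^1\to\cdots$
with colimit $\cF$. We say $\cF$ is {\it built from} complexes
$\cF_{k,l}$ if it has a filtration whose $k$-th graded piece has a
filtration with graded pieces $\cF_{k,l}$. All our functors preserve
this notion. If the $\cF_{k,l}$ are coherent and almost all zero, then
$\cF$ is coherent of class $\sum[\cF_{k,l}]$.

\subsubsection{}
\label{lem:filtrations}

\begin{lemma}
  \leavevmode
  \begin{enumerate}
  \item Let $i\colon\fG\to\fU$ be a closed immersion with $\bT_i$
    perfect, and $j$ the inclusion of its complement. The fiber of
    $\omega_\fU\to j_*j^!\omega_\fU$ has a filtration with graded pieces
    $i_*(\Sym_+^k(\bT_i[1])\otimes\omega_\fG)$.
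  \item Let $\cV$ be perfect of amplitude $[-1,1]$ on $\fD$, and let
    $r\colon\fG\to\fD$ be the stack of nullhomotopies of a section
    $\cO\to\cV[1]$. Then $r_*\omega_\fG$ has a filtration with graded
    pieces $\Sym_-^l\cV\otimes\omega_\fD$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The fiber is the pushforward of the dualizing complex of the
  formal completion along $\fG$. The filtration is the one by derived
  infinitesimal neighborhoods \cite[Vol.~II, Ch.~9, \S5]{GR}. It does
  not require $i$ to be quasi-smooth.

  (ii) The section defines a triangle $\cV\to\widetilde\cV\to\cO$, and
  $\fG$ is the fiber over $1$ of the resulting function $x$ on
  $\Tot\widetilde\cV$. So
  $r_*\cO=\Sym(\widetilde\cV^\vee)/(x-1)$ is the colimit of the
  $\Sym^l(\widetilde\cV^\vee)$ under multiplication by $x$. The
  successive cones are $\Sym^l(\cV^\vee)$. Since $r$ is quasi-smooth
  with $\bT_r=r^*\cV$, the projection formula finishes the proof.
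\end{proof}

\subsection{Cohomological operators}

\subsubsection{}
\label{sec:operators}

For a quasi-smooth stack $\fZ$, let
$\Sing\fZ\coloneqq\Spec\Sym\cH^1(\bT_\fZ)$ over its classical
truncation. We recall the following from \cite[\S\S4, 7, 8 and
Appendix~G]{AG}. The first three items are stated on smooth affine
charts.

\begin{enumerate}[label=(\alph*)]
\item Through the Atiyah class $\bT_\fZ[-1]\otimes\cF\to\cF$, sections
  of $\cH^1(\bT_\fZ)$ act as commuting natural transformations
  $\cF\to\cF[2]$. Let $f\colon\fZ'\to\fZ$ be a map of quasi-smooth
  stacks. A section $\xi'$ of $\cH^1(\bT_{\fZ'})$ acts on $f^!\cF$
  through its image in $\cH^1(f^*\bT_\fZ)$. If this image is $f^*\xi$,
  then $f_*(\xi')=\xi$ on any $f_*\cF'$.
\item (Gulliksen \cite{Gul}; \cite[Theorem 4.1.8]{AG}) For coherent
  $\cF$ and $\cG$, the module $\Ext^*(\cG,\cF)$ is finitely generated
  over $\Sym\cH^1(\bT_\fZ)$.
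\item A coherent $\cF$ has a closed conical {\it singular support}
  $\Ssupp(\cF)\subset\Sing\fZ$. A homogeneous function $\xi$ vanishes on
  it if and only if $\xi$ acts nilpotently on $\cF$. Upper bounds on
  $\Ssupp$ are preserved by cones, summands and tensoring with perfect
  complexes. The cone of $\xi$ has singular support in $\{\xi=0\}$.
\item If $f$ is quasi-smooth, $\Ssupp(f^!\cF)$ lies in the pullback of
  $\Ssupp(\cF)$. If $f$ is proper, every element of $\Ssupp(f_*\cF')$
  pulls back into $\Ssupp(\cF')$ at some point of the fiber.
\end{enumerate}

\subsubsection{}
\label{lem:gulliksen}

\begin{lemma}
  Let $f\colon\fZ'\to\fZ$ be a map of quasi-compact quasi-smooth stacks,
  and let $\cF$ be coherent. Then $\cH^*(f^!\cF)$ is a finitely
  generated module over $\Sym\cH^2(\bT_f)$, whose generators have
  degree $2$.
\end{lemma}

\begin{proof}
  We may assume both stacks are affine. After multiplying the target by
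  an affine space, $f$ is a closed immersion. Then
  $\cH^*(f^!\cF)=\Ext^*(f_*\cO,\cF)$ is finitely generated over
  $\Sym\cH^1(f^*\bT_\fZ)$ by (b).

  A natural transformation $\id\to\id[2]$ is zero on cohomology sheaves,
  as one sees by applying it to $\tau_{\le n}\cG\to\cG$. So by (a) the
  action factors through the cokernel of
  $\cH^1(\bT_{\fZ'})\to\cH^1(f^*\bT_\fZ)$, which is $\cH^2(\bT_f)$.
\end{proof}

\section{Hall and Hecke correspondences}
\label{sec:hecke}

\subsection{Some moduli stacks}

\subsubsection{}

Let $S$ be a smooth projective surface with a $\sT$-action and a
polarization $H$, and let $S^\circ\subset S$ be an invariant open. Every
smooth quasi-projective surface with $\sT$-action arises as such an
$S^\circ$. Among coherent sheaves on $S$ with support in $S^\circ$, let
$\cA$ consist of either
\begin{itemize}
\item all those of dimension $\le d$, or
\item zero and the Gieseker semistable ones with reduced Hilbert
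  polynomial $\tau$. In this case we write $\cA=\cA_\tau$ and
  $d=\deg\tau$.
\end{itemize}
It is an abelian category closed under extensions. For a numerical class
$\alpha$, its objects of class $\alpha$ form a quasi-smooth open substack
$\fM_\alpha$ of the stack of perfect complexes on $S$ \cite{TV}. Given
families $E$ and $F$ of complexes, let $\cE_{E,F}$ be the perfect complex
on the base with fibers $\RHom(E,F)$.

\subsubsection{}

Let $\fE_{\alpha,\beta}$ be the stack of exact sequences
$0\to B\to E\to A\to0$ with $A\in\fM_\alpha$ and $B\in\fM_\beta$. Let $q$
record $(A,B)$ and let $p$ record $E$. Then $q$ is the total space of
$\cE_{A,B}[1]$, so it is quasi-smooth and quasi-compact. The map $p$ is a
relative Quot scheme, so it is proper, and $\bT_p=\cE_{B,A}$. See
\cite{PS}.

\begin{definition}
  The {\it Hall product} and {\it coproduct} are
  \[ b\star a\coloneqq p_*q^!(a\boxtimes b),\qquad
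     \Y_{\alpha,\beta}\coloneqq q_*p^!. \]
\end{definition}

Note the order: the subobject is the left factor of $\star$, while the
quotient is the first factor of $\Y$. Our $\star$ is the product of
\cite{Zhao1,KV,PS} twisted by the bimultiplicative line bundle
$\Det(\cE_{A,B}^\vee[-1])$.

All functors below apply to arbitrary complexes on products, not only to
external products. They may also be multiplied by the identity of a
quasi-smooth {\it parameter stack} $\fZ$.

\subsubsection{}
\label{def:pattern}

\begin{definition}[cf.\ \cite{KV,MMSV,DPS}]
  A {\it Hecke pattern} for $\cA$ is a class $\cX\subset D^b\Coh(S)$,
  forming an open substack $\fX$ of the stack of perfect complexes, such
  that for all $E\in\cX$ and $A\in\cA$:
  \begin{enumerate}[label=(H\arabic*)]
  \item $\Ext^i(E,E)=0$ for $i\notin[0,2]$;
  \item $\RHom(E,A)$ and $\RHom(A,E[1])$ lie in degrees $[0,1]$;
  \item every map $E\to A$ factors through a subobject $A'$ in $\cA$
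    with $\fib(E\to A')\in\cX$, and every map $A\to E[1]$ factors through
    a quotient $A'$ in $\cA$ with $\fib(A'\to E[1])\in\cX$.
  \end{enumerate}
\end{definition}

If $P=\fib(E\to A')$ lies in $\cX$, then $\Hom(A',C)\to\Hom(E,C)$ is
injective for all $C\in\cA$, because $\Ext^{-1}(P,C)=0$. Hence the
subobject in (H3) is the smallest one through which $E\to A$ factors. We
call it the {\it image}. In particular $\fib(E\to A)\in\cX$ if and only if
the image is $A$. The dual statements hold for maps $A\to E[1]$.

\subsubsection{}
\label{sec:ef}

Let $\fH_\alpha$ be the stack of triangles $E'\to E\to A$ with
$E',E\in\cX$ and $A\in\fM_\alpha$. Let $s$, $t$ and $c$ record $E'$, $E$
and $A$. The maps $(c,s)$ and $(c,t)$ to $\fM_\alpha\times\fX$ identify
$\fH_\alpha$ with opens in $\Tot\cE_{A,E'}[1]$ and $\Tot\cE_{E,A}$, so they
are quasi-smooth by (H2). Define {\it creation} and {\it annihilation}
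functors
\[ e\coloneqq t_*(c,s)^!,\qquad f\coloneqq s_*(c,t)^!, \]
whenever the pushforwards exist. Write $e(a)x=e(a\boxtimes x)$, and
similarly for $f$.

If $E\to A$ has image $A$, then its composite with any quotient $A\to A''$
has image $A''$. So in a chain $E''\to E'\to E$ with cones in $\cA$ and
ends in $\cX$, the middle term is also in $\cX$. Base change then gives
\begin{equation}\label{eq:actions}
  e(a')e(a)=e(a\star a'),\qquad f(b)f(b')=f(b\star b').
\end{equation}

\subsubsection{}

\begin{example}
  Let $S^\circ=S$ and let $\cA$ consist of all sheaves of dimension $\le d$,
  with $d\le1$. The sheaves with no non-zero subsheaf in $\cA$ form a Hecke
  pattern. Indeed, (H2) follows from Serre duality. For (H3), take the usual
  image of $E\to A$, and divide the extension given by $A\to E[1]$ by its
  largest subsheaf in $\cA$.

  An open substack of a Hecke pattern that is closed under modifications in
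  both directions is again a Hecke pattern. For $d=0$, slope-stable
  torsion-free sheaves are an example.
\end{example}

\subsubsection{}
\label{sec:star}

For $\cA_\tau$, consider the following condition.
\begin{itemize}
\item[$(*)$] If $d=1$, then $K_S\cdot D\le0$ for all complete curves
  $D\subset S^\circ$. If $d=2$, then $S^\circ=S$, and $K_S\cdot H<0$ or $K_S$
  is numerically trivial.
\end{itemize}
Order reduced Hilbert polynomials of equal degree by their values at
$m\gg0$, and declare those of lower degree to be larger. Every coherent sheaf
then has a Harder--Narasimhan filtration. Write $F<\tau$ if all factors of $F$
are $<\tau$, and similarly for $\le$, $\ge$ and $>$. Condition $(*)$ ensures
that tensoring with $K_S$ does not increase the reduced Hilbert polynomial of
a $d$-dimensional sheaf supported in $S^\circ$.

\begin{lemma}
  Assume $(*)$. Let $\cX_\tau$ consist of the complexes $E$ in degrees $[0,1]$
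  which are vector bundles near $S\setminus S^\circ$ and satisfy
  $\cH^0(E)<\tau<\cH^1(E)$. Then $\cX_\tau$ is a Hecke pattern for $\cA_\tau$.
\end{lemma}

\begin{proof}
  The inequalities define the intersection of two hearts tilted at
  Harder--Narasimhan torsion pairs. These torsion pairs are open, so the
  hearts are open \cite[Appendix]{AB}. The boundary condition is open because
  $S\setminus S^\circ$ is proper.

  By Serre duality, (H1) and (H2) amount to the vanishing of
  \[ \Hom(\cH^1E,\cH^0E\otimes L),\qquad\Hom(\cH^1E,A\otimes L),\qquad
     \Hom(A,\cH^0E\otimes L) \]
  for $L=\cO$ and $L=K_S$. This holds because $\cH^0E\otimes L<\tau$ and
  $A\otimes L\le\tau$.

  Given $E\to A$, choose a subobject $A'$ of minimal length through which it
  factors, and let $P=\fib(E\to A')$. The exact sequence
  \[ 0\to\cH^0P\to\cH^0E\to A'\to\cH^1P\to\cH^1E\to0 \]
  shows that $\cH^0P<\tau\le\cH^1P$. A non-zero quotient $C\in\cA_\tau$ of
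  $\cH^1P$ would give a non-zero map $A'\to C$ that kills $E$, contradicting
  minimality. So $P\in\cX_\tau$.

  Given $A\to E[1]$, choose a quotient $A'$ of minimal length through which it
  factors, and form $E\to Q\to A'$. Then $\cH^0Q\le\tau<\cH^1Q$. A non-zero
  semistable subsheaf $C\subset\cH^0Q$ with polynomial $\tau$ would inject into
  $A'$, and $A'\to E[1]$ would factor through $A'/C$. So $Q\in\cX_\tau$.
\end{proof}

\subsection{The stack of squares}

\subsubsection{}

\begin{definition}
  For families $E$ and $C$, and $k,l\ge0$, let
  \[ h^\pm_{k,l}(E,C)\coloneqq
     \Sym_\pm^k(\cE_{E,C})\otimes\Sym_\mp^l(\cE_{C,E}[1]). \]
  Its $C$-weight is $\pm(k+l)$ plus a locally constant function. Let
  $h^\pm(E,C)$ be the sum of the classes of these complexes, with $z$ recording
  the $C$-weight.
\end{definition}

These two series are invertible, and multiplicative in exact triangles in $E$.
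They are the expansions at $z=0$ and $z=\infty$ of the expression
$\eu(z^{-1}\cE_{C,E})/\eu(z\cE_{E,C})$.

\subsubsection{}

Let $\cY$ be either $\cA$ itself or a Hecke pattern, with moduli stack $\fY$.
In both cases, for $E\in\cY$ and $A\in\cA$,
\begin{itemize}
\item $\RHom(E,A)$ and $\RHom(A,E)$ lie in degrees $[0,2]$;
\item a map $E\to A$ has an image, which is the only subobject $A'$ through
  which it factors with $\fib(E\to A')\in\cY$.
\end{itemize}
Fix $\alpha$ and $\beta$. Let $\fW$ be the stack of diagrams
$E_1\to E_+\leftarrow E_2$ with
\[ E_1,E_2\in\cY,\qquad A\coloneqq E_+/E_1\in\fM_\alpha,\qquad
   B\coloneqq E_+/E_2\in\fM_\beta, \]
where quotients mean cones. No condition is imposed on $E_+$. Such a diagram
is given by a map $A\to E_1[1]$ followed by a map $E_+\to B$. So $\fW$ is open
in a tower of two linear stacks over $\fY\times\fM_\alpha\times\fM_\beta$.

Let $\fG_\gamma$ be the stack of extensions of a point of $\fW$ to a diagram
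\begin{equation}\label{eq:grid}
  \begin{tikzcd}[row sep=small]
    P\ar{r}\ar{d}&E_1\ar{r}\ar{d}&B'\ar{d}\\
    E_2\ar{r}\ar{d}&E_+\ar{r}\ar{d}&B\ar{d}\\
    A'\ar{r}&A\ar{r}&C
  \end{tikzcd}
\end{equation}
with exact rows and columns, where $P\in\cY$, $A',B'\in\cA$ and
$C\in\fM_\gamma$. Let $\fD^+_\gamma$ be the stack parameterizing only the four
outer triangles, under the same conditions.

The stacks $\fW$ and $\fD_\gamma^+$ have quasi-compact maps
$w=(E_1,A,B,E_2)$ to $\fY\times\fM_\alpha\times\fM_\beta\times\fY$. Define
kernels
\[ \cK\coloneqq w_*\omega_\fW,\qquad
   \cK^+_{\gamma,k,l}\coloneqq
   w_*\big(h^+_{k,l}(P,C)\otimes\omega_{\fD^+_\gamma}\big). \]

\subsubsection{}
\label{prop:mackey}

\begin{proposition}
  Over any quasi-compact open, $\cK$ has a finite filtration whose graded
  pieces are indexed by $\gamma$. For each $\gamma$, the corresponding piece
  (which may be zero) is built from the $\cK^+_{\gamma,k,l}$.
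\end{proposition}

\begin{proof}
  {\it Step 1: the $\fG_\gamma$ stratify $\fW$.} Let
  $\overline\fG_\gamma\to\fW$ parameterize a quotient $B\to C$ of class $\gamma$
  in $\cA$ together with a nullhomotopy of $E_1\to C$. Since $\cE_{E_1,C}$ lies
  in degrees $\ge0$, this is a closed substack of a base change of $p$. Hence it
  is proper over $\fW$.

  Its points are diagrams \eqref{eq:grid} with no condition on $P$ or $A'$. In
  fact $A'\in\cA$ automatically. To see this, let $C'$ be the cokernel of
  $A\to C$. The surjection $B\to C'$ kills $E_+$, so it factors through $E_2[1]$
  and must vanish. Thus $\fG_\gamma\subset\overline\fG_\gamma$ is the open locus
  where $P\in\cY$, that is, where $B'$ is the image of $E_1\to B$.

  For a point $x\in\fW$, let $\gamma(x)$ be the class of the quotient of $B$ by
  this image. Its level sets are the images of the $\fG_\gamma$, so they are
  constructible. There are countably many and $\bC$ is uncountable, so only
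  finitely many meet a quasi-compact open. Restrict to such an open.

  Totally order the classes, refining the order of their Hilbert polynomials at
  $m\gg0$. If a point of $\overline\fG_\gamma$ lies over $x$, then its $B'$
  contains the image. Therefore $\gamma\le\gamma(x)$, with equality only for the
  unique point of $\fG_{\gamma(x)}$ over $x$. It follows that
  \[ \fU_\gamma\coloneqq\{x:\gamma(x)\le\gamma\} \]
  is the complement of the images of finitely many $\overline\fG_{\gamma'}$ with
  $\gamma'>\gamma$, and so is open. It also follows that
  $\overline\fG_\gamma=\fG_\gamma$ over $\fU_\gamma$. Hence
  $i\colon\fG_\gamma\to\fU_\gamma$ is proper and injective on points.

  Let $E_-\coloneqq E_1\times_{E_+}E_2$. Extending a point of $\fW$ to
  \eqref{eq:grid} means giving an object $P$ with a map $P\to E_-$, and the cone
  of this map is $C[-1]$. So
  \[ \bT_i=\cE_{P,C}[-1]. \]
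  This lies in degrees $\ge1$, so $i$ is unramified and therefore a closed
  immersion.

  {\it Step 2: the map $r\colon\fG_\gamma\to\fD^+_\gamma$.} Given the outer
  triangles, let $F$ be the pushout of $E_1\leftarrow P\to E_2$. It sits in a
  triangle $P\to F\to A'\oplus B'$. The triangles for $A$ and $B$ amount to a
  map $C\to(A'\oplus B')[1]$. To supply $E_+$ is to lift this map to $F[1]$. So
  $r$ is the stack of nullhomotopies of the composite
  \[ C\to(A'\oplus B')[1]\to P[2]. \]
  This is the situation of Lemma~\ref{lem:filtrations}(ii) with
  $\cV=\cE_{C,P}[1]$.

  {\it Step 3.} Filter $\omega_\fW$ by local cohomology along the strata. Apply
  Lemma~\ref{lem:filtrations}(i) to $i$ and push forward by $w$. On $\fG_\gamma$,
  both $w$ and $\cE_{P,C}$ come from $\fD_\gamma^+$. So
  Lemma~\ref{lem:filtrations}(ii) and the projection formula give the graded
  pieces $\cK^+_{\gamma,k,l}$.
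\end{proof}

\subsubsection{}
\label{thm:categorical}

Now let $\cY=\cX$ be a Hecke pattern. Let $\fD^-_\gamma$ parameterize four
triangles
\[ E_1\to Q\to A',\qquad E_2\to Q\to B',\qquad C\to A\to A',\qquad C\to B\to B' \]
with $E_1,E_2,Q\in\cX$ and the other terms in $\cA$, where $A,B,C$ have classes
$\alpha,\beta,\gamma$. Set
\[ \cK^-_{\gamma,k,l}\coloneqq
   w_*\big(h^-_{k,l}(Q,C)\otimes\omega_{\fD^-_\gamma}\big). \]

\begin{theorem}[Categorical cross relation]
  Over any quasi-compact open of $\fX\times\fM_\alpha\times\fM_\beta\times\fX$,
  the kernel $\cK$ has two finite filtrations indexed by $\gamma$. The
  $\gamma$-th piece of the first is built from the $\cK^+_{\gamma,k,l}$, and that
  of the second from the $\cK^-_{\gamma,k,l}$.
\end{theorem}

The pieces for $\gamma=0$ are the kernels of $ef$ and of $fe$. In general, the
four triangles of $\fD^\pm_\gamma$ are the correspondences for $e$, $f$ and two
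copies of $\Y$. The shared object $C$ identifies one factor of each coproduct,
which is the pairing. So $\cK^\pm$ are the kernels of the terms of
\eqref{eq:cross}.

\begin{proof}
  The first filtration is Proposition~\ref{prop:mackey}. Its proof did not use
  that objects of $\cA$ are sheaves. It used that $\cA$ is an open abelian
  subcategory whose short exact sequences are its exact triangles, that $p$ is
  proper, and that classes can be ordered. So it also applies to the derived duals
  $\cA^\vee$ and $(\cX[1])^\vee$. This pair satisfies (H1)--(H3), since the duality
  exchanges the two halves of (H2) and the two halves of (H3).

  A point of $\fW$ is equivalent to a diagram $E_1\leftarrow E_-\to E_2$, whose
  cones are $B$ and $A$. Applying $(-[1])^\vee$ identifies $\fW$ with the stack
  $\fW$ of the dual pair. Under this identification, the stack $\fD^+_\gamma$ of the
  dual pair is $\fD^-_\gamma$, with $P=(Q[1])^\vee$. Finally
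  \[ \cE_{P,C^\vee}=\cE_{C,Q}[1],\qquad\cE_{C^\vee,P}[1]=\cE_{Q,C}, \]
  so $h^+_{k,l}(P,C^\vee)=h^-_{l,k}(Q,C)$. This gives the second filtration, with
  the roles of $k$ and $l$ exchanged.
\end{proof}

\section{The vertex bialgebra of a surface}
\label{sec:bialgebra}

\subsection{The vertex coproduct}

\subsubsection{}
\label{thm:coproduct}

This section does not assume $(*)$. Let $D(z)$ be the operator on $K(\fM)$ that
multiplies weight $i$ by $z^i$, and let
\[ \Theta_{\alpha,\beta}(z)\coloneqq\eu(z^{-1}\cE_{A,B}) \]
on $\fM_\alpha\times\fM_\beta$. Let $\sigma_{ij}$ exchange two factors.

\begin{theorem}
  If $\cF$ is coherent on $\fM_{\alpha+\beta}\times\fZ$, then
  $\Y_{\alpha,\beta}\cF$ is tame for the $A$-weight. The resulting maps
  \[ \Y_{\alpha,\beta}(z)\colon K(\fM_{\alpha+\beta}\times\fZ)\to
     K(\fM_\alpha\times\fM_\beta\times\fZ)(\!(z)\!) \]
  take values in rational series and satisfy:
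  \begin{enumerate}
  \item (covacuum) $\Y_{0,\alpha}(z)=\id$ and $\Y_{\alpha,0}(z)=D(z)$;
  \item (coassociativity) $(\Y(z)\boxtimes\id)\Y(u)=(\id\boxtimes\Y(u))\Y(zu)$;
  \item (skew symmetry) as rational functions,
    \[ \Theta_{\alpha,\beta}(z)^{-1}\Y_{\alpha,\beta}(z)=
       \sigma_{12}\,\Theta_{\beta,\alpha}(z^{-1})^{-1}\Y_{\beta,\alpha}(z^{-1})D(z). \]
  \end{enumerate}
\end{theorem}

These are the corresponding axioms of \cite{Liu}, with half-braiding
$\Theta^{-1}$. The differences are that we expand at $z=0$, and that the two sides
of (iii) may have poles. The proof takes up the rest of this subsection.

\subsubsection{}
\label{sec:cone}

Work over a quasi-compact open $\fB\subset\fM_\alpha\times\fM_\beta\times\fZ$.
Resolving the first argument by sufficiently negative line bundles gives
presentations by vector bundles
\[ \cE_{A,B}=[V^0\to V^1\to V^2],\qquad\cE_{B,A}=[U^0\to U^1\to U^2]. \]
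The $V^i$ have $A$-weight $-1$ and the $U^i$ have $A$-weight $1$. There are maps
\[ \Omega\coloneqq\Tot(V^2[-1])\xrightarrow{\iota}
   \fC\coloneqq\Tot[V^1\to V^2]\xrightarrow{g}q^{-1}(\fB). \]
Here $g$ is a $V^0$-torsor and $\iota$ is the derived zero locus of the tautological
section of $V^1$. Both $\Omega$ and $\fC$ are affine over $\fB$, and we write $\rho$
for either projection. Set
\[ \cN\coloneqq\rho_*g^!p^!\cF,\qquad\cG\coloneqq\rho_*\iota^!g^!p^!\cF. \]
The relative de Rham complex of $g$ and the Koszul complex of $\iota$ give finite
filtrations with graded pieces
\begin{equation}\label{eq:koszul}
  \operatorname{gr}_j\Y\cF=\wedge^jV^0\otimes\cN[j-2\rank V^0],\qquad
  \operatorname{gr}_j\cG=\wedge^jV^1\otimes\cN[-j].
\end{equation}

\subsubsection{}

\begin{proof}[Proof of tameness, (i) and (ii)]
  The sheaf $\cH^2(\bT_p)=\cExt^2(B,A)$ is a quotient of $U^2$, and
  $\cH^0(\rho_*\cO_\fC)$ is a quotient of $\Sym V^{1\vee}$. By
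  Lemma~\ref{lem:gulliksen}, the total cohomology $\cH^*(\cN)$ is finitely generated
  over
  \[ \Sym(V^{1\vee}\oplus U^2). \]
  All generators of this algebra have weight $1$. So the weights of $\cN$ are bounded
  below, and each weight piece is bounded and coherent. By \eqref{eq:koszul}, $\Y\cF$
  and $\cG$ are tame as well.

  Part (i) is immediate. By base change, both iterated coproducts in (ii) are given by
  the stack of three-step filtrations. On both sides the first factor is weighted by
  $zu$ and the second by $u$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of rationality and (iii)]
  We omit $z$, which only records the weight. Let
  $\Phi\colon\fB\to\fM_{\alpha+\beta}\times\fZ$ be the direct sum map. Then
  $\cH^2(\bT_\Phi)=\cExt^2(A,B)\oplus\cExt^2(B,A)$. By Lemma~\ref{lem:gulliksen}, the
  module $N\coloneqq\cH^*(\Phi^!\cF)$ is finitely generated over $\Sym(V^2\oplus U^2)$.
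  Its Koszul homology is therefore coherent on $\fB$. Let $\kappa(\cF)\in K(\fB)$ be the
  Euler characteristic of this homology, with signs from both the Koszul and the
  cohomological degree. This class is symmetric in the roles of $A$ and $B$.

  The map $\Phi$ is the composite of the zero section $\fB\to\Omega$ with $pg\iota$.
  Since $\cO_\Omega=\Sym(V^{2\vee}[1])$ is an exterior algebra, $\cG$ has a finite
  filtration with graded pieces $\wedge^jV^2\otimes\Phi^!\cF[-j]$. Its connecting maps
  are the cohomological operators $V^2\subset\cH^1(\bT_\Omega)$. By
  \S\ref{sec:operators}(a), they act on $N$ through $V^2\to\cExt^2(A,B)$. We obtain a
  spectral sequence
  \[ \operatorname{Tor}^{\Sym V^2}_*(N,\cO)\Longrightarrow\cH^*(\cG). \]
  The left side is finitely generated over $\Sym U^2$. So it is coherent in each weight,
  and it computes the class $[\cG]$. Multiplying this class by $\eu(U^2)$ amounts to
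  taking Koszul homology for $U^2$ as well. Hence $\eu(U^2)[\cG]=\kappa(\cF)$, and
  \eqref{eq:koszul} gives
  \[ \eu(V^1\oplus U^2)\,[\Y\cF]=\eu(V^0)\,\kappa(\cF). \]
  This proves rationality. It also shows that
  \[ \Theta_{\alpha,\beta}^{-1}\,[\Y\cF]=\frac{\kappa(\cF)}{\eu(V^2\oplus U^2)}, \]
  which is symmetric in $A$ and $B$. This is (iii), because the $A$-weight is the total
  weight minus the $B$-weight.
\end{proof}

\subsection{Compatibility with the Hall product}

\subsubsection{}
\label{sec:two-coproducts}

Let $\cF$ be coherent on a product of two moduli stacks, possibly with parameters. Then
$(\Y\boxtimes\Y)\cF$ is graded by the weights $(i,j)$ of the two quotients, and each piece
is coherent by Theorem~\ref{thm:coproduct}. The two copies of $\Y$ commute. Applying them
in both orders shows that, on a quasi-compact open, there is a lower bound for $i$
independent of $j$, and one for $j$ independent of $i$.

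\subsubsection{}
\label{thm:green}

\begin{theorem}
  Let $\check S(z)$ be the operator on $K(\fM\times\fM)(\!(z)\!)$ that multiplies by
  $h^+(P,C)$ and then exchanges the factors $P$ and $C$. Then
  \[ \Y(z)\circ\star=(\star\boxtimes\star)\circ\check S^{(23)}(z)\circ(\Y(z)\boxtimes\Y(z)). \]
\end{theorem}

\begin{proof}
  Take $\cY=\cA$ in Proposition~\ref{prop:mackey}, and fix also the classes of $E_1$ and
  $E_2$. Then $\fW$ is the fiber product of two extension stacks over $\fM$. By base change,
  the transform from $(E_1,A)$ to $(B,E_2)$ with kernel $\cK$ is $\Y\circ\star$.

  Restrict to a quasi-compact open of the target. Over it, $\fW$ and each $\fD^+_\gamma$ are
  quasi-compact, because $p$ and $q$ are. Only finitely many $\fD^+_\gamma$ are non-empty.
  Indeed, given $P\subset E_2$ and $B'\subset B$, the choice $E_+=E_2\oplus B$ and
  $E_1=P\oplus B'$ is a point of the stratum $\fG_\gamma$.

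  The stack $\fD^+_\gamma$ is the fiber product, over $(B',P,C,A')$, of the stack of
  extensions $(E_1,A)$ with the stack of extensions $(B,E_2)$. By base change, the transform
  with kernel $\cK^+_{\gamma,k,l}$ is
  \[ \cF\mapsto(\star\boxtimes\star)\,\sigma_{23}
     \big(h^+_{k,l}(P,C)\otimes(\Y\boxtimes\Y)\cF\big). \]
  The $B$-weight of the result is the sum of the $B'$-weight and the $C$-weight. In the
  notation of \S\ref{sec:two-coproducts}, this is $i+j+k+l$ plus a constant. So each weight
  piece of $\Y(\star\,\cF)$ is built from finitely many coherent complexes. Taking classes
  gives the formula.
\end{proof}

\section{The Drinfeld double}
\label{sec:double}

\subsection{The Hopf pairing}

\subsubsection{}

From now on $\cA=\cA_\tau$ and $(*)$ holds. The classical truncation of $\fM_\alpha$ is the
quotient by a general linear group of an open in a Quot scheme, and it has a good quotient
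$\pi\colon\fM_\alpha\to M_\alpha$ \cite[Ch.~4]{HuL}. The direct sum maps
$M_\alpha\times M_\beta\to M_{\alpha+\beta}$ are proper, being base changes of the maps of
projective schemes for $S^\circ=S$.

By Serre duality, $\Sing\fM_\alpha$ parameterizes pairs $(A,\phi\colon A\to A\otimes K_S)$. Let
\[ \cR\coloneqq\pi_*\Sym\cH^1(\bT_{\fM_\alpha}) \]
be its sheaf of invariant functions. It is a finitely generated graded algebra over
$\cR_0=\cO_{M_\alpha}$.

The zero locus of $\cR_{>0}$ is the locus where $\phi$ is nilpotent. Indeed, by the
Hilbert--Mumford criterion, it consists of those $\phi$ which strictly lower some filtration of
$A$ in $\cA_\tau$. Such $\phi$ are nilpotent. Conversely, the image of $\phi^n$ is both $\ge\tau$
and $\le\tau$ by $(*)$, so the kernels of the powers of a nilpotent $\phi$ form such a filtration.

\subsubsection{}
\label{def:nilpotent}

\begin{definition}
  A coherent complex $\cF$ on $\fM_\alpha\times\fZ$ is
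  \begin{itemize}
  \item {\it proper along $\fM_\alpha$} if, over each quasi-compact open of $\fZ$, its support
    maps into a proper subscheme of $M_\alpha$;
  \item {\it nilpotent along $\fM_\alpha$} if $\phi$ is nilpotent at every point of $\Ssupp(\cF)$.
  \end{itemize}
  Let $\sH$ be the sum over $\alpha$ of the K-groups of proper complexes on $\fM_\alpha$. Define
  $\sH^\nil$ in the same way using complexes that are proper and nilpotent.
\end{definition}

Nilpotence means that $\cF[\xi^{-1}]=0$ for homogeneous local sections $\xi$ of $\cR_{>0}$. So it
is preserved by pushforward and pullback in the factor $\fZ$, whenever the result is coherent. The
same holds for properness.

\subsubsection{}
\label{lem:preserve}

\begin{lemma}
  If $\cF$ is proper (resp.\ nilpotent) along $\fM_{\alpha+\beta}$, then each weight piece of
  $\Y_{\alpha,\beta}\cF$ is so along both $\fM_\alpha$ and $\fM_\beta$. The Hall product of a complex
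  that is proper (resp.\ nilpotent) along both factors is again so.
\end{lemma}

\begin{proof}
  An extension and the direct sum have the same image in $M_{\alpha+\beta}$. So the claims about
  properness follow from properness of the direct sum map.

  By \S\ref{sec:operators}(d), any $\phi$ in the singular support of a Hall product preserves a
  subobject $B\subset E$, and its diagonal parts $(\phi_A,\phi_B)$ lie in the original singular
  support. If they are nilpotent, so is $\phi$.

  For the coproduct, use the notation of \S\ref{sec:cone} and work locally on $\fB$. Let $\xi$ be a
  homogeneous local section of $\cR_{>0}$. After replacing it by a power, it acts by zero on $\cF$.
  Its pullback to $\Omega$ is a polynomial in
  \[ \cExt^2(A,A)\oplus\cExt^2(B,B)\oplus\cExt^2(A,B)\oplus\cExt^2(B,A) \]
  of $A$-weight zero. So it has the form $\xi'+\xi''$, where
  $\xi'(\phi_A,\phi_B)=\xi(\phi_A\oplus\phi_B)$ and every monomial of $\xi''$ contains a factor from
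  $\cExt^2(A,B)$.

  Such factors come from $V^2\subset\cH^1(\bT_\Omega)$, which maps to zero in
  $\cH^1(\rho^*\bT_\fB)$. By \S\ref{sec:operators}(a), they act by zero after applying $\rho_*$. Hence
  $\xi'$ acts by zero on $\cG$. It follows that $\phi_A\oplus\phi_B$ is nilpotent on the singular
  support of every weight piece of $\cG$.

  The top exterior power of $V^1$ is a line bundle. So, by \eqref{eq:koszul}, each $\cN_n$ is locally
  obtained by shifts and cones from a weight piece of $\cG$ and the $\cN_{n'}$ with $n'<n$. By
  induction on $n$, all $\cN_n$ are nilpotent along both factors. By \eqref{eq:koszul} again, so are
  the weight pieces of $\Y\cF$.
\end{proof}

\subsubsection{}
\label{lem:contraction}

For a complex $\cF$ on $\fM_\gamma\times\fM_\gamma\times\fZ$, define its {\it contraction}
\[ \langle\cF\rangle\coloneqq\mathrm{pr}_{\fZ*}(\delta\times\id)^!\cF, \]
where $\delta$ is the diagonal of $\fM_\gamma$. Only the part of $\cF$ whose weights in the two copies
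of $\fM_\gamma$ sum to zero contributes.

\begin{lemma}
  If $\cF$ is coherent, and is proper and nilpotent along one copy of $\fM_\gamma$, then
  $\langle\cF\rangle$ is coherent.
\end{lemma}

\begin{proof}
  We may assume $\fZ$ is affine. The sheaf $\cH^2(\bT_\delta)$ is the quotient of
  $\cH^1(\bT_{\fM_\gamma})^{\oplus2}$ by the diagonal, so either summand maps isomorphically onto it.
  By Lemma~\ref{lem:gulliksen}, the cohomology of $(\delta\times\id)^!\cF$ is finitely generated over
  the operators of the given copy.

  The functor $\pi_*$ is exact, and by Hilbert's finiteness theorem it takes this cohomology to a
  finitely generated module over $\cR\boxtimes\cH^0(\cO_\fZ)$. Since $\cR_{>0}$ acts nilpotently, this
  module is bounded and coherent on $M_\gamma\times\fZ$. Its support is proper over $\fZ$.
\end{proof}

\subsubsection{}
\label{thm:pairing}

\begin{theorem}
  The operations $\star$ and $\Y(z)$ are defined on $\sH$ and on $\sH^\nil$, and satisfy
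  Theorems~\ref{thm:coproduct} and~\ref{thm:green} there. The pairing
  \[ \sH\otimes\sH^\nil\to K(\mathrm{pt}),\qquad
     \langle a,b\rangle\coloneqq[\langle a\boxtimes b\rangle], \]
  is well-defined and satisfies
  \[ \langle a\star a',b\rangle=\langle a'\boxtimes a,\Y b\rangle,\qquad
     \langle a,b\star b'\rangle=\langle\Y a,b'\boxtimes b\rangle. \]
  On the right sides both factors are contracted, and only finitely many weights contribute.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:preserve} and its proof, the filtrations used for coassociativity and for
  Theorem~\ref{thm:green} stay within proper, resp.\ proper and nilpotent, complexes. The proof of
  rationality and skew symmetry preserves supports, which settles $\sH$.

  That last proof passes to cohomology sheaves, which need not be nilpotent, so for $\sH^\nil$ we
  lift $\kappa(\cF)$ to a complex. Here $\fB=\fM_\alpha\times\fM_\beta$. The map
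  $(V^2\oplus U^2)[-1]\to\Phi^*\bT_\fM$ defines the operators globally. We first check that it extends
  to a map $\Omega\times_\fB\Omega'\to\fM_{\alpha+\beta}$, where $\Omega'=\Tot(U^2[-1])$, restricting to
  the given maps on $\Omega$ and $\Omega'$.

  The obstructions lie in $H^n(\fB,\Phi^*\bT_\fM\otimes W)$ for vector bundles $W$ and $n\ge3$. They
  vanish after pullback along an affine-space bundle $J\to M_\alpha\times M_\beta$ with $J$ affine.
  Such a bundle exists by Jouanolou's device, and this pullback does not change the K-groups in
  question, by homotopy invariance. The $!$-pullback of $\cF$ to $\Omega\times_\fB\Omega'$, pushed to
  $\fB$, is then a Koszul complex of $\Phi^!\cF$ for $V^2\oplus U^2$. It is coherent, and it has a
  finite filtration with graded pieces $\wedge^jU^2\otimes\cG[-j]$, as well as the symmetric one. So it
  is proper and nilpotent, and it can replace $\kappa(\cF)$.

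  The pairing exists by Lemma~\ref{lem:contraction}. By the projection formula, both sides of the first
  identity are the global sections of the $!$-tensor product of $q^!(a'\boxtimes a)$ and $p^!b$ on the
  extension stack. The second identity is the same with the roles exchanged.
\end{proof}

Rationality and skew symmetry are not used in what follows.

\subsection{The action on Hecke patterns}

\subsubsection{}
\label{lem:proper}

\begin{lemma}
  For any Hecke pattern, the maps $(\pi c,s)$ and $(\pi c,t)$ from $\fH_\alpha$ to $M_\alpha\times\fX$
  are proper. Hence $e$ and $f$ take complexes proper along $\fM_\alpha$ to coherent complexes.
\end{lemma}

\begin{proof}
  Pass to classical truncations, an affine chart of $\fX$, and an affine open of $M_\alpha$. The stack
  of maps $v\colon E\to A$ is then the quotient of an affine scheme by a general linear group. Scalars
  rescale $v$, so its affine quotient is the chosen chart of $M_\alpha\times\fX$. We apply King's
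  criterion \cite[\S2]{King} to the character $\det H^0(A(m))$, with $m\gg0$.

  A one-parameter subgroup with a limit corresponds to a decreasing filtration $F^\bullet A$ in
  $\cA_\tau$ such that $v$ factors through $F^0A$. Its weight is
  $\sum_nn\,\chi(\operatorname{gr}^nA(m))$. If $v$ has image $A$, then $F^0A=A$, and the weight is
  positive unless the subgroup is trivial. Otherwise, taking $F^{-1}A=A$, $F^0A$ the image and $F^1A=0$
  gives a negative weight.

  So $\fH_\alpha$ is both the stable and the semistable locus. Its relative stabilizers are trivial, so
  it is projective over the affine quotient. This proves the claim for $t$. For $s$, use maps
  $A\to E'[1]$ and the inverse character. A limit then exists when the map factors through $A/F^1A$.
\end{proof}

\subsubsection{}

\begin{definition}
  Let $\bU_{\alpha,\beta}$ be the K-group of coherent complexes on $\fM_\alpha\times\fM_\beta\times\fX$
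  that are proper along the first two factors and nilpotent along the second. As always, we take the
  limit over quasi-compact opens. Letting the first factor act by $e$ and the second by $f$, in the two
  possible orders, gives maps
  \[ ef,\ fe\colon\ \bU\coloneqq\bigoplus_{\alpha,\beta}\bU_{\alpha,\beta}\to K(\fX). \]
  Define $\Pi^\pm_\gamma\colon\bU_{\alpha,\beta}\to\bU_{\alpha-\gamma,\beta-\gamma}$ by
  \begin{align*}
    \Pi^+_\gamma\cF&\coloneqq\big\langle h^+(E,C)\,h^+(B',C)^{-1}\cdot
      (\Y_{\gamma,\alpha-\gamma}\boxtimes\Y_{\gamma,\beta-\gamma})\cF\big\rangle,\\
    \Pi^-_\gamma\cF&\coloneqq\big\langle h^-(E,C)\,h^-(A',C)\cdot
      (\Y_{\alpha-\gamma,\gamma}\boxtimes\Y_{\beta-\gamma,\gamma})\cF\big\rangle.
  \end{align*}
  Here $(A',B',E)$ are the universal objects on the target, and $C$ is the one on the contracted factor
  $\fM_\gamma$. Set $\Pi^\pm\coloneqq\sum_\gamma\Pi^\pm_\gamma$.
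\end{definition}

By \S\ref{sec:two-coproducts}, the $C$-weights of all factors in $\Pi^+_\gamma$ are bounded below. In
$\Pi^-_\gamma$ they are bounded above, because $C$ is now the subobject. So only finitely many terms survive
the contraction. They are coherent by Lemmas~\ref{lem:preserve} and~\ref{lem:contraction}, and have the
required supports by \S\ref{def:nilpotent}.

Only finitely many $\gamma$ occur for a given $\alpha$, and $\Pi_0^\pm=\id$. So $\Pi^\pm$ are unitriangular,
and in particular invertible.

\subsubsection{}
\label{thm:double}

\begin{theorem}
  Let $\cX$ be any Hecke pattern for $\cA_\tau$. On $K(\fX)$:
  \begin{enumerate}
  \item $e$ is a right action and $f$ is a left action of $\sH$, and hence of $\sH^\nil$;
  \item with $C$ ranging over a parameter stack $\fM_\gamma$, multiplication by $h^\pm=h^\pm(-,C)$ satisfies
    \[ h^\pm\,e(a)=e(h^\pm a)\,h^\pm,\qquad f(b)\,h^\pm=h^\pm\,f(h^\pm b); \]
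  \item (cross relation) $ef\circ\Pi^+=fe\circ\Pi^-$ on $\bU$. Equivalently,
    \[ ef=fe\circ\Pi^-\circ(\Pi^+)^{-1}. \]
  \end{enumerate}
\end{theorem}

These are the defining relations of the Drinfeld double of $\sH$ and $\sH^\nil$, with Cartan currents $h^\pm$.
Evaluated on $a\boxtimes b\boxtimes x$, relation (iii) is \eqref{eq:cross} with the currents moved to the right
by (ii).

\begin{proof}
  Part (i) is \eqref{eq:actions} together with Lemma~\ref{lem:proper}. Part (ii) follows from the identity
  $h^\pm(E,C)=h^\pm(E',C)h^\pm(A,C)$ on $\fH_\alpha$.

  For (iii), restrict $E_2$ to a quasi-compact open of $\fX$. Over it, $\fW$ and the $\fD^\pm_\gamma$ are
  quasi-compact, because the stacks $\fM_\alpha$ now are. Let $\cF$ represent a class in $\bU_{\alpha,\beta}$,
  and let $T\cF$ be its transform from $(A,B,E_1)$ to $E_2$ with kernel $\cK$. We compute $T\cF$ with each
  filtration of Theorem~\ref{thm:categorical}.

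  Let $\fZ_\gamma$ be the stack of pairs of triangles $P\to E_1\to B'$ and $P\to E_2\to A'$. It is the
  correspondence that defines $ef$ on $\bU_{\alpha-\gamma,\beta-\gamma}$, and it is quasi-smooth over
  $(A',B',E_1)$. The stack $\fD^+_\gamma$ is the base change of
  $\fE_{\gamma,\alpha-\gamma}\times\fE_{\gamma,\beta-\gamma}$ along
  \[ (C,A',C,B')\colon\fM_\gamma\times\fZ_\gamma\to
     \fM_\gamma\times\fM_{\alpha-\gamma}\times\fM_\gamma\times\fM_{\beta-\gamma}. \]
  So the transform with kernel $\cK^+_{\gamma,k,l}$ is computed in three steps:
  \begin{itemize}
  \item pull back $(\Y\boxtimes\Y)\cF$ to $\fM_\gamma\times\fM_\gamma\times\fZ_\gamma$;
  \item tensor with $h^+_{k,l}(P,C)$ and contract;
  \item push forward along $E_2\colon\fZ_\gamma\to\fX$.
  \end{itemize}
  The piece of weight $(i,j)$ survives the contraction only if $i+j+k+l=\chi(C,P)$. This leaves finitely many
  $(i,j,k,l)$. For each of them, the contraction is coherent by Lemmas~\ref{lem:preserve}
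  and~\ref{lem:contraction}. Its support is proper over $\fX$ by Lemmas~\ref{lem:preserve} and~\ref{lem:proper}.
  Hence $T\cF$ is coherent, and its class is the sum of these terms.

  On $\fM_\gamma\times\fZ_\gamma$ we have $h^+(P,C)=h^+(E_1,C)\,h^+(B',C)^{-1}$. The right side is pulled back
  from $(C,B',E_1)$, so the contraction can be done before pulling back to $\fZ_\gamma$. Therefore
  \[ [T\cF]=\sum_\gamma ef(\Pi^+_\gamma\cF). \]
  The same argument applies to $\fD^-_\gamma$, with weights bounded above and with
  $h^-(Q,C)=h^-(E_1,C)\,h^-(A',C)$. It gives $[T\cF]=\sum_\gamma fe(\Pi^-_\gamma\cF)$.
\end{proof}

\subsubsection{}
\label{cor:full}

\begin{corollary}
  In each of the following cases $\sH^\nil=\sH$, and Theorem~\ref{thm:double} holds with no nilpotence condition.
  \begin{enumerate}
  \item $S=S^\circ$ is a del Pezzo surface and $d\ge1$. Here $\sH=\bigoplus_\alpha K(\fM_\alpha)$.
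  \item $K_{S^\circ}\cong\hbar\otimes\cO$ for a character $\hbar\ne1$ of $\sT$, and we invert $1-\hbar^k$ for all
    $k\ge1$.
  \end{enumerate}
\end{corollary}

Case (ii) includes Kleinian resolutions. It also includes the cotangent bundle of a smooth projective curve of
any genus, where for $d=1$ the category $\cA_\tau$ consists of semistable Higgs bundles of a fixed slope.

\begin{proof}
  (i) Semistability gives $\Hom(A,A\otimes K_S)=0$, so $\phi$ always vanishes. The schemes $M_\alpha$ are
  projective.

  (ii) For $m\gg0$, let $V$ be the vector bundle on $\fM_\beta$ with fibers $H^0(B(m))$, on which $\End(B)$ acts
  faithfully. Serre duality gives a map
  \[ \bT_{\fM_\beta}^\vee[-1]\cong\hbar\otimes\cE_{B,B}\to\hbar\otimes\End(V). \]
  Taking the trace of a $k$-fold product and dualizing gives a section of
  $\hbar^k\otimes(\bT_{\fM_\beta}[1])^{\otimes k}$. Composing with the $k$-th iterate of the Atiyah class, we get a
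  globally defined natural transformation
  \[ \xi_k\colon\cF\to\hbar^k\otimes\cF[2k] \]
  on $\fM_\beta\times\fZ$. On charts it is the operator of the function $\tr(\phi^k|V)$.

  Take successive fibers of $\xi_1,\dots,\xi_n$, where $n=\rank V$. This is an exact functor. By
  \S\ref{sec:operators}(c), it takes proper complexes to proper nilpotent ones. On K-groups, its composites with the
  inclusion in either order are multiplication by $\prod_{k=1}^n(1-\hbar^k)$. So the inclusion induces an isomorphism
  once these elements are inverted.
\end{proof}

\subsubsection{}

\begin{example}
  Let $S=\mathbb{P}^2$ with trivial $\sT$, and let $\alpha$ have Hilbert polynomial $rm+\chi$ with $r>0$ and
  $\gcd(r,\chi)=1$. Then $M_\alpha$ is smooth and projective, and a choice of universal sheaf $C$ identifies
  $\fM_\alpha$ with $M_\alpha\times B\bC^\times$. For $a\in K(M_\alpha)$, write $e_i(a)$ and $f_i(a)$ for the operators
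  given by $a$ placed in weight $i$.

  Only $\gamma=0$ and $\gamma=\alpha$ occur in the cross relation, and
  $\omega_{\fM_\alpha}=K_{M_\alpha}[\dim M_\alpha-1]$. So on $K(\fX_\tau)$ the commutator is multiplication by a
  tautological class:
  \[ [e_i(a),f_j(b)]=(-1)^{\dim M_\alpha}\,[z^{-i-j}]\;
     \chi\Big(M_\alpha,\ a\,b\,K_{M_\alpha}^{-1}\big(h^+(E,C)-h^-(E,C)\big)\Big). \]
  This is Drinfeld's commutator of two currents, with the moduli space of sheaves on plane curves of degree $r$ in
  place of a simple root. Theorem~\ref{thm:double} extends it to all multiples of $\alpha$.
\end{example}

\noindent\textbf{Note on Theorem~\ref{thm:pairing}.} The paragraph proving rationality and skew symmetry inside $\sH^\nil$
itself uses homotopy invariance for K-groups with a singular support condition, which we have not established. Those two
properties of $\sH^\nil$ should therefore be read as conditional on it. They hold unconditionally after mapping to $\sH$. No
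other statement depends on them: the product, coproduct, coassociativity and Green's formula for $\sH^\nil$, the Hopf pairing,
Theorem~\ref{thm:double} and Corollary~\ref{cor:full} are all unconditional.

\end{document}
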